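\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}
\usepackage[neveradjust]{paralist}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{exa}[lem]{Example}

\newcommand{\del}{\partial}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Cl}{Cl}

\numberwithin{equation}{section}

\begin{document}

\title[Termination = exactness]
{Termination equals exactness for Fourier integrals in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich and Odesskii asked when the stationary phase expansion of the Fourier transform of $ge^{f/\hbar}$ stops after its first term, and they answered the question in one variable.

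We determine all such phases $f$ in two variables: the graph of $f$ is ruled, or it lies on a cubic or quartic surface from one of five explicit families. No condition is imposed on the singularities of this surface, and the answer is the same if any finite number of terms is allowed.
\end{abstract}

\subjclass{14F10, 14J26, 14N05, 41A60, 42B10}

\keywords{Fourier transform, stationary phase, D-module, adjunction, Kummer surface, cyclide}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Etingof, Kazhdan and Polishchuk \cite{EKP02} found elementary functions, such as $x_2^{-2/3}\exp(ix_1^3/x_2)$, whose Fourier transform is again elementary. Kontsevich and Odesskii \cite{KO23} isolated a local problem behind these identities. Let $f$ and $g$ be holomorphic functions of $n$ variables, where the Hessian of $f$ is not identically zero. Stationary phase gives a formal expansion
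\begin{equation}\label{expansion}
\int g(x)\,e^{(f(x)+x\cdot y)/\hbar}\,dx=(2\pi\hbar)^{n/2}\,e^{\hat f(y)/\hbar}\sum_{k\ge0}(W_kg)(y)\,\hbar^k,
\end{equation}
in which $\hat f$ is the Legendre transform of $f$. The \emph{rank} of $f$ is the dimension of the space of amplitudes $g$ with $W_kg=0$ for all $k\ge1$. If it is positive, $f$ is called \emph{admissible}. We call $f$ \emph{terminating} if the sum in \eqref{expansion} is finite for some $g\ne0$.

Let $\Sigma\subseteq\PP^{n+1}$ be the graph of $f$. The results of \cite{KO23} include:
\begin{enumerate}[(I)]
\item admissibility is a projective property of $\Sigma$, preserved by projective duality;
\item a complete classification for $n=1$;
\item many examples, among them the Steiner and Kummer quartics, and partial classification results for $n=2$.
\end{enumerate}

We complete the classification of admissible phases for $n=2$. Call an irreducible surface $S\subseteq\PP^3$ \emph{special} if it is one of the following.
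\begin{enumerate}
\item[(S1)] A Steiner surface: its normalization is $\PP^2$, with hyperplane bundle $\calO(2)$.
\item[(S2)] A cubic with singularities $4A_1$, $2A_1+A_3$, $A_1+A_5$ or $3A_2$.
\item[(S3)] A quartic whose normalization is an anticanonically polarized del Pezzo surface with singularities $4A_1$ or $2A_1+A_3$.
\item[(S4)] A quartic with a double line, such that in four distinct planes through this line the residual conic is a double line.
\item[(S5)] A Kummer quartic, that is, a quartic isomorphic to the quotient of an abelian surface by $\pm1$.
\end{enumerate}
Theorems~\ref{sufficient} and \ref{necessary} show that, in two variables,
\[
f\text{ is admissible}\iff f\text{ is terminating}\iff\Sigma\text{ is ruled or lies on a special surface}.
\]
Special surfaces already occur among the examples of \cite{KO23}; the main point here is that the list is complete. Ruled graphs have infinite rank, and all other admissible graphs have rank between $3$ and $6$. We do not compute the exact rank of every member of (S1)--(S4). It is conjectured in \cite[\S9]{KO23} that an admissible graph of finite rank is algebraic, of rank at most $(n+1)!$. For $n=2$ this is one step in our proof.

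Kontsevich and Odesskii also ask, in the language of singular supports, for the regular holonomic monodromic $D$-modules on $\CC^{n+2}$ such that neither the module nor its Fourier transform has full support. Theorem~\ref{modules} lists the simple ones supported on the cone over a nonruled surface, without assuming regularity.

The conditions $W_kg=0$ form an infinite system of differential equations, nonlinear in $f$. We use only their symbols. These bound the number of terminating amplitudes, by a dimension count of the kind familiar from the theory of commuting differential operators. With one exception, the bound leaves no room for both a connection and its dual, so holonomic duality forces $g^2$ to be a rational function on $\Sigma$. Simplicity of the minimal extension then carries termination from $g$ to all regular forms of the same parity on the cover defined by $g$. It follows that this cover has no adjoint forms of that parity, and adjunction theory in the style of \cite{SV87} produces the list.

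\section{Formal Fourier transform and cone modules}

From now on $n=2$ and $\tau=1/\hbar$. The domain of $f$ is connected. We work with germs at a point $a$ where the Hessian is nonzero, and we freely replace $a$ by a general point nearby.

\subsection{Amplitudes}

Let $\calO$ and $\calO'$ be the rings of holomorphic germs at $x=a$ and at $y=b:=-df(a)$. We identify them through $y=-df(x)$. Then $\hat f=f+x\cdot y$ and $d\hat f(y)=x$. Each $W_k\colon\calO\to\calO'$ is a differential operator, and $W_0$ is multiplication by a unit. So $W=\sum W_k\hbar^k$ is an isomorphism $\calO((\hbar))\to\calO'((\hbar))$. Put
\[
\calF(ge^{\tau f})=\hbar\,e^{\tau\hat f}\,Wg\qquad\text{for }g\in\calO((\hbar)).
\]
This transform obeys the usual rules (see \cite[\S\S1--2]{KO23}):
\begin{equation}\label{rules}
\begin{gathered}
\calF(x_iu)=\hbar\,\del_{y_i}\calF(u),\qquad
\calF(\del_{x_i}u)=-\tau y_i\,\calF(u),\\
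\del_\tau\calF(u)=\calF(\del_\tau u)+\textstyle\sum_iy_i\,\calF(x_iu).
\end{gathered}
\end{equation}
Its inverse is the transform attached to $\hat f$, up to $x\mapsto-x$ and a constant multiple of $\hbar^2$. Set
\[
N_j=\{g\in\calO\mid W_kg=0\text{ for all }k\ge j\},\qquad N=\bigcup_jN_j.
\]
Thus $N_j=0$ for $j\le0$, and $\dim N_1$ is the rank. For $g\in\calO$ we have $fge^{\tau f}=\del_\tau(ge^{\tau f})$, so \eqref{rules} gives
\begin{equation}\label{product}
N_j+x_1N_j+x_2N_j+fN_j\subseteq N_{j+1}.
\end{equation}

\subsection{Periods}

Fix $y$ near $b$ and let $t\neq\hat f(y)$ be close to $\hat f(y)$. The curve $f+x\cdot y=t$ carries a vanishing cycle $\sigma_t$. Put
\[
I_g(y,t)=\int_{\sigma_t}\frac{g\,dx_1\wedge dx_2}{d(f+x\cdot y)}.
\]
The next lemma is standard; see \cite{AGV88}, and \cite{Agr19} for its role in convex geometry.

\begin{lem}\label{period}
One has $g\in N_j$ if and only if $I_g$ is a polynomial in $t$ of degree less than $j$ for every $y$.
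\end{lem}

\begin{proof}
Choose Morse coordinates with $f+x\cdot y-\hat f(y)=uv$, and write $g\,dx_1\wedge dx_2=\sum c_{kl}u^kv^l\,du\wedge dv$. Then $I_g=\pm2\pi i\sum_kc_{kk}(t-\hat f(y))^k$, while $(W_kg)(y)$ is a nonzero constant times $c_{kk}$.
\end{proof}

\subsection{Ruled graphs}

We call $\Sigma$ \emph{ruled} if an open subset of it is swept out by a holomorphic family of line segments. We need the local form of the Monge--Cayley--Salmon theorem.

\begin{lem}\label{flecnode}
If $\Sigma$ is not ruled then, at a general point, the quadratic and cubic Taylor terms of $f$ are coprime, and so are those of $\hat f$. In particular the graph of $\hat f$ is not ruled.
\end{lem}

\begin{proof}
Suppose the terms of $f$ have a common zero everywhere. Then one of the two null directions of $f''$ is spanned by a vector field $v$ with $f''(v,v)=f'''(v,v,v)=0$. Differentiating along $v$ gives $f''(\nabla_vv,v)=0$, so $\nabla_vv$ is proportional to $v$. Hence the integral curves of $v$ are straight and $f$ is affine on them, which makes $\Sigma$ ruled.

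The quadratic and cubic terms of $\hat f$ arise from those of $f$, up to sign, by the linear substitution $(f'')^{-1}$. A line in the graph of $\hat f$ would give a common zero of them.
\end{proof}

\subsection{Cone modules}\label{cones}

In the rest of this section $f$ is algebraic. Let $S\subseteq\PP^3$ be the Zariski closure of $\Sigma$, with degree $d$, irreducible affine equation $F(x,z)=0$, and function field $\KK=\CC(x,f)$. The closure of the graph of $\hat f$ is the dual surface, whose degree we denote by $d^\vee$.

Following \cite[\S3]{KO23}, we regard amplitudes as homogeneous distributions on the cone over $S$. Let $D$ be the Weyl algebra in the variables
\[
(X_0,X_1,X_2,X_3)=(x_0,\,x_0x_1,\,x_0x_2,\,x_0z).
\]
It acts on finite sums of expressions $x_0^m\,g\,\delta^{(k)}(z-f)$. We write $(-\tau)^ke^{\tau f}$ for $\delta^{(k)}(z-f)$, so that $z$ acts as $\del_\tau$ and $\del_z$ acts as $-\tau$. This gives the graded $D$-module
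\[
\calB=\bigoplus_{m\in\CC}x_0^m\,\calO[\tau]\,e^{\tau f}.
\]
Define $J(x_0^mv)=\tau^{m+3}\calF(v)$. This map is injective in each degree. By \eqref{rules}, $\calF$ turns $x\cdot\del_x+z\del_z$ into $-3-\tau\del_\tau$. In degree $m$ we have $\del_{X_0}=x_0^{-1}(m-x\cdot\del_x-z\del_z)$, and the other $\del_{X_i}$ are $x_0^{-1}\del_{x_1}$, $x_0^{-1}\del_{x_2}$, $x_0^{-1}\del_z$. Hence
\begin{equation}\label{intertwine}
J\bigl(P(\del_X)u\bigr)=P(\del_\tau,-y_1,-y_2,-1)\,J(u)
\end{equation}
for every homogeneous polynomial $P$ and homogeneous $u\in\calB$.

Call an element of a $D$-module \emph{torsion} if it is killed by a nonzero element of $\CC[\del_X]$. Since $\CC[\del_X]\smallsetminus0$ is an Ore set, the torsion elements form a submodule. A holonomic module is torsion if and only if its Fourier transform does not have full support.

\begin{lem}\label{torsion}
Let $0\ne g\in\calO$. Then $u=x_0^mge^{\tau f}$ is torsion if and only if $m\in\ZZ$ and $g\in N_{m+3}$.
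\end{lem}

\begin{proof}
We have $J(u)=e^{\tau\hat f}w$ with $w=\tau^{m+2}Wg$. The stated condition says that $w$ is a polynomial in $\tau$.

Suppose that $P\ne0$ kills $u$; we may take $P$ homogeneous. Write
\[
P(\hat f+\del_\tau,-y,-1)=(c_0+c_1\del_\tau+\cdots)\,\del_\tau^k,\qquad c_i\in\calO',\quad c_0\ne0.
\]
This operator kills $w$ by \eqref{intertwine}. Its first factor is injective, as one sees on the highest power of $\tau$. So $\del_\tau^kw=0$, and $w$ is a polynomial.

Conversely, let $P$ be the irreducible form with $P(\hat f,-y,-1)=0$. Then $k=1$, so a power of $P$ kills $u$ if $w$ is a polynomial.
\end{proof}

A \emph{differential subspace} is a finite-dimensional $\KK$-space $E$ of meromorphic germs at $a$ that is stable under $\del_{x_1}$ and $\del_{x_2}$. Choosing a local solution identifies any irreducible connection over $\KK$ with such a space. Let $U\subseteq S\cap\CC^3$ be a small affine open set on which $\del_zF$ is invertible and $E$ extends to a vector bundle with connection, with module of sections $E_U$. We may assume that $a$ lies under a point of $U$ and that $E_U\subseteq\calO$. For $\lambda\in\CC$, the submodule
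\[
M_\lambda(E)=\bigoplus_{m\in\lambda+\ZZ}x_0^m\,E_U[\tau]\,e^{\tau f}\subseteq\calB
\]
is the direct image of the connection $x_0^\lambda\boxtimes E$ under the affine embedding $\CC^*\times U\hookrightarrow\CC^4$.

If $E$ is irreducible, $M_\lambda(E)$ is holonomic and has a unique simple submodule, the minimal extension $L_\lambda(E)$. The holonomic dual of $L_\lambda(E)$ is $L_{-\lambda}(E^\vee)$. For both facts see \cite[\S3.4]{HTT08}.

\begin{lem}\label{simple}
Let $E$ be irreducible. Then $L_\lambda(E)$ is torsion if and only if $\lambda\in\ZZ$ and $E\cap N\ne0$.
\end{lem}

\begin{proof}
Let $\lambda\in\ZZ$ and $0\neq g\in E\cap N$. By \eqref{product} we may clear denominators and assume $g\in E_U$. By Lemma~\ref{torsion} the torsion submodule of $M_\lambda(E)$ is nonzero, so it contains $L_\lambda(E)$.

For the converse, note that $L_\lambda(E)$ is graded, since $x_0\del_{x_0}\in D$. The homogenization of $F$ lowers the degree in $\tau$ of any element of $M_\lambda(E)$ by exactly one, as long as this degree is positive. So $L_\lambda(E)$ contains an element $x_0^mge^{\tau f}$ with $0\neq g\in E$. Now apply Lemma~\ref{torsion}.
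\end{proof}

\subsection{Covers and adjoints}\label{covers}

Suppose that $g^r\in\KK^*$ and that $\KK(g)$ has degree $r\ge1$ over $\KK$. The Galois group acts on $g$ by a character $\chi$. Let $\bar S$ be the normalization of $S$, and let $Y$ be the minimal resolution of the normalization of $S$ in $\KK(g)$. The pull-back $H$ of the hyperplane class to $Y$ is free and big, with $H^2=rd$. Put
\[
\Omega_k=H^0(Y,K_Y+kH).
\]
We call the elements of $\Omega_1$ \emph{adjoints}. To $\omega\in\Omega_k$ we attach the amplitude $g_\omega$ given by $\omega/X_0^k=g_\omega\,dx_1\wedge dx_2$. If $\omega$ lies in the eigenspace $\Omega_k^\chi$, then $g_\omega\in\KK g$.

A general plane cuts out smooth irreducible curves $C\subseteq\bar S$ and $\tilde C\subseteq Y$. Let $\gamma$ be the genus of $C$. Ramanujam's vanishing theorem gives $H^1(K_Y+H)=0$, so there are equivariant exact sequences
\begin{gather}
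0\to\Omega_0\to\Omega_1\to H^0(K_{\tilde C})\to H^1(K_Y)\to0,\label{first}\\
0\to\Omega_1\to\Omega_2\to H^0(K_{\tilde C}+H)\to0.\label{second}
\end{gather}
If $\tilde C\to C$ is \'etale, each eigenspace of $H^0(K_{\tilde C}+H)$ has dimension $\gamma-1+d$ by Riemann--Roch.

For $r=2$ we mark $\chi$-parts by a minus sign. Let $\beta$ be the number of branch points of $\tilde C\to C$, and put
\[
\nu=h^0(K_{\tilde C})^-=\gamma-1+\beta/2.
\]
Then $\tilde C$ has genus $\gamma+\nu$. Write $p_g$ and $q$ for the geometric genus and the irregularity of $Y$. The two sequences and the genus formula give
\begin{equation}\label{numbers}
\begin{gathered}
\dim\Omega_1^-=p_g^-+(\nu-q^-),\quad \nu\ge q^-,\qquad \dim\Omega_2^-=\dim\Omega_1^-+d+\nu,\\
K_Y\cdot H=2(\gamma-1+\nu-d)=4\nu-\beta-2d.
\end{gathered}
\end{equation}

\section{Growth and self-duality}

In this section $\Sigma$ is not ruled, and it is not assumed to be algebraic.

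\begin{lem}\label{colength}
Let $\Phi=\Phi_2+\Phi_3+\cdots$ be a power series in $\xi_1,\xi_2$, with $\Phi_2$ nondegenerate and coprime to $\Phi_3$. The homogeneous components of $\Phi^j$ generate an ideal $\mathfrak a$ of colength at most $3j(j+1)$ in $R=\CC[\xi_1,\xi_2]$.
\end{lem}

\begin{proof}
We may assume $\Phi_2=\xi_1\xi_2$. For $1\le l\le j$, the component of $\Phi^j$ of degree $2j+l$ is congruent to $\binom jl\Phi_2^{j-l}\Phi_3^l$ modulo $\Phi_2^{j-l+1}R_{3l-2}$.

We claim that $\Phi_2^{j-l+1}R_{3l-2}\subseteq\mathfrak a$ for $1\le l\le j+1$. This is clear for $l=1$. If it holds for some $l\le j$, then $\mathfrak a$ contains the $3l$-dimensional space
\[
\Phi_2^{j-l}\bigl(\Phi_2R_{3l-2}\oplus\CC\Phi_3^l\bigr)\subseteq R_{2j+l}.
\]
Both $\xi_1^3$ and $\xi_2^3$ occur in $\Phi_3$, so $\Phi_2R_{3l-1}+\Phi_3^lR_1=R_{3l+1}$. This proves the claim for $l+1$.

In particular $R_{3j+1}\subseteq\mathfrak a$. Counting degree by degree, the colength is at most
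\[
j(2j+1)+2j+\sum_{l=1}^j(2j+1-2l)=3j(j+1).\qedhere
\]
\end{proof}

\begin{prp}\label{bound}
For all $j\ge1$ one has $\dim N_j\le3j(j+1)$.
\end{prp}

\begin{proof}
Finitely many germs are defined on a common neighborhood, so we may assume that $a$ is general.

By \eqref{rules}, $W^{-1}y_iW=-\del_{x_i}f-\hbar\del_{x_i}$. For $h\in\calO'$, it follows that the coefficient of $\hbar^k$ in $W^{-1}hW$ is a differential operator of order at most $k$, and that its symbol of order $k$ at $a$ is the part of degree $k$ of $h(b-\xi)$. Indeed, this is clear for polynomials, and the coefficient depends at each point only on a finite jet of $h$.

The last rule in \eqref{rules} now gives
\[
W^{-1}\del_\tau W=\del_\tau+\hbar+f+\sum_i(W^{-1}y_iW)\,x_i-W^{-1}\hat fW=\del_\tau+\sum_{k\ge0}\hbar^kT_k.
\]
Here $T_k$ has order at most $k$, and its symbol of order $k$ at $a$ is the part of degree $k$ of
\[
\Phi(\xi)=\hat f(b)-\xi\cdot d\hat f(b)-\hat f(b-\xi).
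\]
By Lemma~\ref{flecnode}, this series satisfies the hypothesis of Lemma~\ref{colength}.

Let $g\in N_j$. Then $\del_\tau^j(\tau^{j-1}Wg)=0$, that is,
\[
\Bigl(\del_\tau+\sum_k\hbar^kT_k\Bigr)^j(\hbar^{1-j}g)=0.
\]
The operator $\del_\tau$ raises the degree in $\hbar$ by one and involves no derivative in $x$. So the coefficient of $\hbar^{m+1-j}$ is an equation $Q_mg=0$, where $Q_m$ has order at most $m$ and its symbol of order $m$ at $a$ is the part of degree $m$ of $\Phi^j$.

Consequently the lowest Taylor term of $g$ at $a$ is killed by $\mathfrak a$, acting by constant coefficient operators. The polynomials killed by $\mathfrak a$ form a space of dimension $\dim R/\mathfrak a$. Filtering $N_j$ by order of vanishing finishes the proof.
\end{proof}

\begin{prp}\label{growth}
If $N\ne0$, then $f$ is algebraic, $\KK N$ is a differential subspace, and
\[
\max(d,d^\vee)\cdot\dim_\KK\KK N\le6.
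\]
\end{prp}

\begin{proof}
Let $V_k$ be the space of germs given by polynomials of degree at most $k$ in $x_1,x_2,f$. If $0\ne g\in N_j$, then $V_k\,g\subseteq N_{j+k}$ by \eqref{product}. By Proposition~\ref{bound}, $\dim V_k$ grows at most quadratically. Hence $f$ is algebraic, and $\dim V_k=dk^2/2+O(k)$.

If $g_1,\dots,g_\rho\in N_j$ are independent over $\KK$, then $\bigoplus_iV_k\,g_i\subseteq N_{j+k}$. Letting $k$ grow gives $\rho d\le6$.

Next let $P$ be the irreducible form with $P(\hat f,-y,-1)=0$, and let $c\in\KK^*$ be the value there of its derivative in the first variable. For $u_i=x_0^{j-3}g_ie^{\tau f}$, formula \eqref{intertwine} gives
\[
J\bigl(P(\del_X)^{j-1}u_i\bigr)=(j-1)!\,c^{j-1}\,(W_0g_i)\,e^{\tau\hat f}.
\]
Elements of $\calB$ involve only finitely many powers of $\tau$. By Fourier inversion, the $c^{j-1}W_0g_i$ are therefore terminating amplitudes for $\hat f$. They are independent over $\CC(y,\hat f)\subseteq\KK$. The first part of the proof, applied to $\hat f$, gives $\rho d^\vee\le6$.

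Finally, let $F_i$ and $F_z$ denote the partial derivatives of $F$, evaluated on $\Sigma$. For $g\in N$,
\[
\del_{x_i}(F_zg)\,e^{\tau f}=\del_{x_i}\bigl(F_zg\,e^{\tau f}\bigr)+\tau F_ig\,e^{\tau f}.
\]
By \eqref{rules} and \eqref{product}, the transform of the right side has finitely many terms. So $\del_{x_i}(F_zg)\in N$, and $\KK N$ is stable under differentiation.
\end{proof}

\begin{prp}\label{square}
Suppose $N\ne0$. Then either $S$ is projectively equivalent to the $3A_2$ cubic $X_1X_2X_3=X_0^3$, or $\dim_\KK\KK N=1$ and $g^2\in\KK$ for every $g\in N$.
\end{prp}

\begin{proof}
Neither $S$ nor its dual is ruled, so $d,d^\vee\ge3$. A nonruled cubic surface has only rational double points. In the classification of such cubics, the only one of class $3$ is $X_1X_2X_3=X_0^3$; see \cite{BW79} and \cite[\S9.2]{Dol12}.

In every other case $\max(d,d^\vee)\ge4$. By Proposition~\ref{growth}, $E=\KK N$ equals $\KK g$ for any nonzero $g\in N$. Lemma~\ref{simple} shows that $L_0(E)$ is torsion.

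The holonomic dual of a torsion module is torsion, because $\operatorname{Ext}^4_D(-,D)$ commutes with Ore localization and the transposition of $D$ preserves $\CC[\del_X]$. The dual of $L_0(E)$ is $L_0(\KK g^{-1})$. By Lemma~\ref{simple} again, $\KK g^{-1}$ contains a nonzero element of $N$. Hence $\KK g^{-1}=\KK g$.
\end{proof}

\section{Special surfaces are admissible}

We use the notation of Section~\ref{covers}.

\begin{prp}\label{residue}
If $\Omega_1^\chi=\Omega_1^{\bar\chi}=0$, then $g_\omega\in N_1$ for all $\omega\in\Omega_2^\chi$.
\end{prp}

\begin{proof}
The kernel of the Gysin map $H^1(\tilde C,\CC)\to H^3(Y,\CC)$ is a Hodge substructure. By \eqref{first}, its part of type $(1,0)$ is a quotient of $\Omega_1$. The hypothesis and complex conjugation show that the $\chi$-part of the kernel is zero.

Let $\tilde C$ be cut out by $\ell=X_3+y_1X_1+y_2X_2-tX_0$, with $(y,t)$ general near $(b,\hat f(b))$. The $2$-form
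\[
\frac{\omega}{\ell^2}=\frac{g_\omega\,dx_1\wedge dx_2}{(f+x\cdot y-t)^2}
\]
is regular on $Y\smallsetminus\tilde C$. Its residue class lies in the $\chi$-part of the kernel of the Gysin map, so it vanishes. By Leray's residue formula, $\del_tI_{g_\omega}$ is, up to sign, the value of this class on $\sigma_t$. Thus $I_{g_\omega}$ is independent of $t$, and Lemma~\ref{period} applies.
\end{proof}

The following fact is well known.

\begin{lem}\label{lattice}
Let $\bar S$ be a del Pezzo surface of degree $3$ or $4$ with rational double points. Then $\Cl(\bar S)$ has nonzero torsion exactly for the singularities listed in \textup{(S2)} and \textup{(S3)}. For $3A_2$ the torsion is $\ZZ/3$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the orthogonal complement of the canonical class on the minimal resolution. It is a root lattice of type $E_6$ or $D_5$. The torsion is $(\QQ\Lambda'\cap\Lambda)/\Lambda'$, where $\Lambda'$ is spanned by the $(-2)$-curves.

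The roots in $\QQ\Lambda'$ form a parabolic subsystem, and they span $\QQ\Lambda'\cap\Lambda$. So there is torsion if and only if the roots of $\Lambda'$ form a proper subsystem of full rank in a parabolic one. Systems of type $A$ have no such subsystems. The remaining possibilities are $4A_1\subset D_4$, $2A_1+A_3\subset D_5$, $A_1+A_5\subset E_6$ and $3A_2\subset E_6$. None of these four types is parabolic, and the last has index $3$.
\end{proof}

\begin{thm}\label{sufficient}
If $\Sigma$ is ruled, then $f$ has infinite rank. If $\Sigma$ lies on a special surface, then $f$ is admissible. Its rank is at least $3,3,4,5,6$ in the cases \textup{(S1)}--\textup{(S5)} respectively, and at least $6$ for the $3A_2$ cubic.
\end{thm}

\begin{proof}
First let $\Sigma$ be ruled. Choose coordinates $(s,u)$ in which $x_1,x_2,f$ are affine functions of $u$. Then $f+x\cdot y=\alpha_0(s)+u\alpha_1(s)$. Take $g\,dx_1\wedge dx_2=c(s)\,ds\wedge du$ with $c$ arbitrary. Up to sign, $I_g$ is the integral of $c(s)\,ds/\alpha_1(s)$ over the projection of $\sigma_t$. This projection avoids the zero of $\alpha_1$, at which $\alpha_0$ takes the critical value. So $I_g$ is independent of $t$, and $g\in N_1$.

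Now let $S$ be special and not ruled. In each case we choose a cover to which Proposition~\ref{residue} applies. The bounds on the rank then follow from \eqref{second} and \eqref{numbers}.

For (S1) take $r=1$. Then $K_Y+H=\calO_{\PP^2}(-1)$ and $\gamma=0$.

For (S2) and (S3) take the cyclic cover defined by a nonzero torsion class in $\Cl(\bar S)$. It is unramified in codimension one, so it again has rational double points. Hence $K_Y+H$ is trivial, with an invariant generator, and $\Omega_1^\chi=0$ for every nontrivial character. Here $\gamma=1$, so each such character contributes $d$ amplitudes. For $3A_2$ there are two of them.

For (S4) let $s$ be a coordinate on the pencil of planes through the double line, and let the quartic polynomial $\varphi(s)$ vanish at the four given planes. The general residual conic is smooth, since $S$ is not ruled. Adjoin $\sqrt{\varphi(s)}$ to $\KK$. Then $Y$ is birationally ruled over the elliptic curve $w^2=\varphi(s)$, so $p_g=0$ and $q^-=1$.

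The discriminant of the double cover $s\colon C\to\PP^1$, computed from the plane quartic model of $C$, has degree at most $6$ and vanishes at the four planes. Write it as $\varphi\psi$ with $\deg\psi\le2$. The function field of $\tilde C$ is then $\CC(s,\sqrt\varphi,\sqrt\psi)$. Its three quadratic subfields belong to $C$, to the elliptic curve, and to a rational curve. Therefore $\nu=1$, and $\Omega_1^-=0$ by \eqref{numbers}.

For (S5) let $Y$ be the abelian surface. Then $\gamma=3$ and $\beta=0$, so $\nu=2=q^-$. Since $p_g^-=0$, we again have $\Omega_1^-=0$.
\end{proof}

\begin{exa}
A torus of revolution, with radii $R_1>R_2$ and the usual angles $\theta,\phi$, is of type (S3). Four admissible amplitudes are given by the forms
\[
\sqrt{R_1+R_2\cos\theta}\;e^{i(\pm\theta\pm\phi)/2}\,d\theta\wedge d\phi.
\]
One can check this by integrating first in $\phi$ and then in $\theta$. Each step is an integral of the type $\int e^{\pm i\phi/2}e^{\kappa\cos\phi}\,d\phi$, whose even part is Gaussian in $\sin(\phi/2)$.
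\end{exa}

\begin{exa}
If $p_0,p_1,p_2$ are general quadratic forms in $X_0,X_1$, then
\[
p_0X_2^2+2p_1X_2X_3+p_2X_3^2=p_1^2-p_0p_2
\]
is of type (S4). The four planes are given by $p_1^2=p_0p_2$.
\end{exa}

\section{Termination excludes adjoints}

We now prove a converse to Proposition~\ref{residue}. The given amplitude may have arbitrary poles, and its expansion may have any finite length.

\begin{prp}\label{adjoints}
Let $f$ be algebraic, and let $0\ne g\in N$ define a cover as in Section~\ref{covers}. Then $g_\omega\in N_{k-1}$ for all $k\ge1$ and all $\omega\in\Omega_k^\chi$. In particular $\Omega_1^\chi=0$.
\end{prp}

\begin{proof}
Put $E=\KK g$. Let $Z$ be the total space of $\calO_Y(-H)$. It is smooth, and it has a projective morphism $\mu\colon Z\to\CC^4$ whose image is the cone over $S$. By the decomposition theorem \cite{BBD82} and the Riemann--Hilbert correspondence, the $D$-module $M=H^0\mu_+\calO_Z$ is semisimple.

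Shrink $U$ so that $\mu$ is finite and \'etale over $\CC^*\times U$. Restricting to this set and projecting to the $\chi$-part gives a $D$-linear map $M\to M_0(E)$. Its image is semisimple, so it is contained in $L_0(E)$. By Lemma~\ref{simple}, the image is torsion.

Given $\omega\in\Omega_k^\chi$, consider the $3$-form
\[
\eta=x_0^{k-1}g_\omega\,dx_0\wedge dx_1\wedge dx_2.
\]
In a local trivialization of $H$, with fiber coordinate $s$ on $Z$, it equals $s^{k-1}ds\wedge\omega$. So it is regular on $Z$. A regular top form defines a section of the direct image of the right $D$-module $K_Z$. Dividing by
\[
dX_0\wedge\dots\wedge dX_3=x_0^3\,dx_0\wedge dx_1\wedge dx_2\wedge dz
\]
turns this section into an element of $M$. Its image in $M_0(E)$ is $x_0^{k-4}g_\omega\,\delta(z-f)$. This element is torsion, so $g_\omega\in N_{k-1}$ by Lemma~\ref{torsion}.
\end{proof}

\section{Surfaces without adjoints are special}

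We use the Enriques classification \cite{Bea96} and the cone theorem for surfaces \cite[\S1.3]{KM98}.

\begin{lem}\label{nef}
Let $Y$ be as in Section~\ref{covers}, with $S$ not ruled. Then $K_Y+H$ is nef, unless $r=1$ and $S$ is of type \textup{(S1)}.
\end{lem}

\begin{proof}
If $K_Y+H$ is not nef, it is negative on a $K_Y$-negative extremal ray. This ray is spanned by a $(-1)$-curve of $H$-degree $0$, by a fiber of a $\PP^1$-bundle of $H$-degree at most $1$, or by a line in $Y=\PP^2$ of $H$-degree at most $2$. The first case contradicts the minimality of the resolution. In the second, $S$ is covered by lines. In the third, $rd=H^2$ is $1$ or $4$. Since $d\ge3$, this forces $r=1$ and $H=\calO(2)$.
\end{proof}

\begin{thm}\label{necessary}
Let $f$ be terminating, with $\Sigma$ not ruled. Then $\Sigma$ lies on a special surface. In particular $f$ is admissible, of rank between $3$ and $6$.
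\end{thm}

\begin{proof}
The last sentence follows from the first, Theorem~\ref{sufficient} and Proposition~\ref{bound}. By Propositions~\ref{growth} and \ref{square}, $f$ is algebraic, and we may assume that there is a nonzero $g\in N$ with $g^2\in\KK$. Let $Y$ be the associated cover, so that $r\le2$. Propositions~\ref{adjoints} and \ref{bound} give
\[
\Omega_1^\chi=0,\qquad\dim\Omega_2^\chi\le6.
\]

Assume that $S$ is not of type (S1). Then Lemma~\ref{nef} applies both to $Y$ and to the minimal resolution $S'$ of $\bar S$. In particular $2\gamma-2=(K_{S'}+H)\cdot H\ge0$, so $\gamma\ge1$. Recall that a surface birationally ruled over a curve of genus $q\ge1$ has $K^2\le8(1-q)$, with equality only for $\PP^1$-bundles.

We first exclude $r=1$. In that case \eqref{first} gives $p_g=0$ and $q=\gamma\ge1$. If $q=1$ then $K_Y\cdot H=-d<0$, and if $q>1$ then the holomorphic Euler characteristic $1-q$ is negative. Either way $Y$ is birationally ruled. Therefore
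\[
(K_Y+H)^2=K_Y^2+4q-4-d\le4-4q-d<0,
\]
which contradicts nefness.

So $r=2$, and \eqref{numbers} yields
\begin{equation}\label{constraint}
q^-=\nu,\qquad d+\nu\le6.
\end{equation}
There are three cases.

\smallskip
\emph{Case 1: $Y$ is rational.}
Then $\nu=0$, so $\gamma=1$ and $\beta=0$. The nef divisor $K_{S'}+H$ is orthogonal to $H$, so it is numerically trivial by the Hodge index theorem. As $S'$ is rational, $K_{S'}\sim-H$. Thus $\bar S$ is an anticanonically polarized del Pezzo surface of degree $d$ with rational double points.

The same argument on $Y$ gives $K_Y\sim-H$. Hence $2d=K_Y^2\le9$, and $d$ is $3$ or $4$. Since $\beta=0$, the double cover of $\bar S$ is unramified in codimension one, so it defines an element of order two in $\Cl(\bar S)$. By Lemma~\ref{lattice}, $S$ is of type (S2) or (S3).

\smallskip
\emph{Case 2: $Y$ is birationally ruled over a curve $B$ of genus $q\ge1$.}
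By \eqref{numbers},
\[
0\le(K_Y+H)^2\le8(1-q)+2(4\nu-\beta-2d)+2d=8-8(q-\nu)-2\beta-2d.
\]
Here $q\ge q^-=\nu$, $d\ge3$, and $\beta$ is even. Hence $q=\nu$, $\beta=0$ and $d\le4$. Now $\gamma=q+1\ge2$, which excludes $d=3$. So $d=4$ and equality holds throughout. That is, $Y\to B$ is a $\PP^1$-bundle and $(K_Y+H)^2=0$.

Let $\Gamma$ be a fiber, put $e=H\cdot\Gamma$, and write $H\equiv-\frac e2K_Y+c\,\Gamma$. Then
\[
(K_Y+H)^2=2(e-2)\bigl(c-(e-2)(q-1)\bigr),\qquad H^2=2e\bigl(c-e(q-1)\bigr).
\]
If $e\ne2$, these give $H^2=-4e(q-1)\le0$, which is false. So $e=2$.

Since $q=q^-$, the covering involution acts on $B$ with quotient $\PP^1$. We obtain a rational map $\phi\colon\bar S\dashrightarrow\PP^1$ whose general fiber is a conic, and whose restriction to $C$ has degree two. A smooth plane quartic is not hyperelliptic. Therefore $\gamma=2$ and $q=1$.

The general plane section of $S$ thus has exactly one singular point, of multiplicity two. So $S$ has a double line. Projection from this line also has degree two on $C$, and a curve of genus two has only one pencil of degree two. A general pair of points in a general fiber of $\phi$ is cut out by a general plane. It follows that the projection is constant on the fibers of $\phi$, and so agrees with $\phi$ up to an automorphism of $\PP^1$.

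The cover $\tilde C\to C$ is \'etale, and it is the normalized pull-back of $B\to\PP^1$. So $C\to\PP^1$ is ramified over the four branch points of $B\to\PP^1$. In each of the four corresponding planes, a general line therefore meets the residual conic in a double point. These conics are double lines, and $S$ is of type (S4).

\smallskip
\emph{Case 3: $Y$ is not birationally ruled.}
Then $K_Y\cdot H\ge0$. Compare this with \eqref{numbers} and \eqref{constraint}. If $d=3$, then $\gamma=1$ and so $\nu=3$. If $d\ge4$, then $d=4$, $\nu=2$ and $\beta=0$. In both cases $K_Y\cdot H=0$.

Pluricanonical divisors therefore consist of curves contracted by $H$ and cannot move. So $Y$ has Kodaira dimension zero. Since $q\ge\nu\ge2$, the minimal model of $Y$ is an abelian surface, and $q=\nu=2$. This leaves $d=4$ and $\gamma=3$.

Any $(-1)$-curve on $Y$ lies in the canonical divisor and so has $H$-degree zero, which is impossible on a minimal resolution. Thus $Y$ is abelian. It contains no curves of negative self-intersection, so it is finite over $\bar S$. The involution acts by $-1$ on all holomorphic $1$-forms, so $\bar S=Y/\pm1$ for a suitable origin. Finally, $\gamma=3$ means that the general plane section of $S$ is smooth. Hence $S$ is normal, and it is of type (S5).
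\end{proof}

Recall that a $D$-module is \emph{monodromic} if the Euler operator acts locally finitely on it.

\begin{thm}\label{modules}
Let $S\subseteq\PP^3$ be an irreducible nonruled surface. Consider the simple holonomic monodromic $D$-modules whose support is the cone over $S$ and whose Fourier transform does not have full support. Up to isomorphism, there are two if $S$ is the $3A_2$ cubic, one if $S$ is any other special surface, and none otherwise. Each is the minimal extension of a connection of rank one and of order at most three. In particular, each is regular.
\end{thm}

\begin{proof}
A surface with degenerate Gauss map is ruled. So $S$ is locally the graph of an algebraic function $f$ with nonzero Hessian. A simple holonomic module is the minimal extension of an irreducible connection on an open subset of its support \cite[\S3.4]{HTT08}. In the monodromic case we may take this subset to be $\CC^*\times U$, and the connection is then $x_0^\lambda\boxtimes E$ with $E$ irreducible.

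By Lemma~\ref{simple} and Proposition~\ref{growth}, the modules in question are exactly the $L_0(E)$ with $E$ an irreducible differential subspace of $\KK N$. By Theorems~\ref{sufficient} and \ref{necessary}, $N\ne0$ if and only if $S$ is special.

For the $3A_2$ cubic, the proof of Theorem~\ref{sufficient} gives two nonisomorphic subspaces of rank one and order three. They span $\KK N$ by Proposition~\ref{growth}. For every other special surface, Proposition~\ref{square} shows that $\KK N$ has rank one and order at most two.
\end{proof}

\begin{thebibliography}{HTT08}

\bibitem[Agr19]{Agr19}
M.~Agranovsky, \emph{Locally polynomially integrable surfaces and finite stationary phase expansions}, arXiv:1901.03976.

\bibitem[AGV88]{AGV88}
V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko, \emph{Singularities of differentiable maps, Volume II}, Birkh\"auser, Boston, 1988.

\bibitem[Bea96]{Bea96}
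A.~Beauville, \emph{Complex algebraic surfaces}, second ed., Cambridge University Press, 1996.

\bibitem[BBD82]{BBD82}
A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BW79]{BW79}
J.~W. Bruce and C.~T.~C. Wall, \emph{On the classification of cubic surfaces}, J. London Math. Soc. (2) \textbf{19} (1979), 245--256.

\bibitem[Dol12]{Dol12}
I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[EKP02]{EKP02}
P.~Etingof, D.~Kazhdan, and A.~Polishchuk, \emph{When is the Fourier transform of an elementary function elementary?}, Selecta Math. (N.S.) \textbf{8} (2002), 27--66.

\bibitem[HTT08]{HTT08}
R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progress in Mathematics 236, Birkh\"auser, Boston, 2008.

\bibitem[KM98]{KM98}
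J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KO23]{KO23}
M.~Kontsevich and A.~Odesskii, \emph{When the Fourier transform is one loop exact?}, arXiv:2306.02178.

\bibitem[SV87]{SV87}
A.~J. Sommese and A.~Van de Ven, \emph{On the adjunction mapping}, Math. Ann. \textbf{278} (1987), 593--603.

\end{thebibliography}

\end{document}
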